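\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Partition regularity determines a subgroup of the rationals\\ up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barber, Hindman and Leader found a system of linear equations that is partition regular over $\Q$ but not over $\Z$. With Strauss they extended this to subrings of $\Q$, and asked whether it extends to subgroups. We show that it does. For every non-zero subgroup $H$ of $\Q$ we give an explicit system that is partition regular over a subgroup $G$ of $\R$ if and only if $H$ embeds in $G$. We also give a system that is partition regular over a torsion-free abelian group if and only if the group has infinite rank. For subgroups $G,H$ of $\R$, at least one of finite rank, we determine exactly when every system that is partition regular over $H$ is partition regular over $G$. Finally, we deduce that the set of systems that are partition regular over $\N$ is not Borel.
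\end{abstract}

\section{Introduction}

All groups are abelian. A \emph{system} is a countable family of homogeneous linear equations with integer coefficients, in a non-empty countable set of variables. Each equation involves finitely many variables. A system is \emph{partition regular over} a group $G$ if, for every finite colouring of $G\setminus\{0\}$, it has a solution with all values in one colour class. The values need not be distinct. We write $\PR(G)$ for the class of such systems. The \emph{rank} of $G$ is $\dim_\Q(G\otimes\Q)$.

Partition regularity over $\N=\{1,2,\dots\}$ is defined in the same way. It is equivalent to partition regularity over $\Z$, since a colouring of $\N$ can be reflected to the negative integers using new colours.

\subsection*{Previous results}

By Rado's work \cite{Rado}, the same finite systems are partition regular over $\Z$, $\Q$ and $\R$. For infinite systems the following was known.
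\begin{itemize}
\item Hindman, Leader and Strauss \cite{HLS} showed that $\PR(\R)\ne\PR(\Q)$.
\item Barber, Hindman and Leader \cite{BHL} showed that $\PR(\Q)\neq\PR(\Z)$. Their system is partition regular over $\Z[1/2]$.
\item Barber, Hindman, Leader and Strauss \cite[Theorem 4.3]{BHLS} showed that $\PR(R)\not\subseteq\PR(S)$ whenever $R$ and $S$ are \emph{subrings} of $\Q$ with $R\not\subseteq S$. They also showed that $\PR(G)\not\subseteq\PR(\Q)$ for every \emph{uncountable} subgroup $G$ of $\R$ \cite[Theorem 4.7]{BHLS}.
\end{itemize}

The paper \cite{BHLS} ends with two questions. Question 4.8 asks: if $G$ and $H$ are subgroups of $\Q$ and $G$ contains no subgroup isomorphic to $H$, must some system be partition regular over $H$ but not over $G$? Question 4.9 is the special case in which $G=\Z$ and $H$ is the group of rationals with squarefree denominators. The authors also raise the problem of understanding the groups between $\Q$ and $\R$. To our knowledge the results of \cite{BHLS} are the strongest in this direction, and both questions have remained open.

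\subsection*{New results}

Every non-zero subgroup of $\Q$ can be rescaled to contain $1$, and is then generated by reciprocals of positive integers.

\begin{theorem}\label{thm:Q}
Let $d_1,d_2,\dots$ be positive integers, and let $H$ be the subgroup of $\Q$ generated by the numbers $1/d_m$. The system
\begin{equation}\label{eq:SH}
t-ny-\sum_{i=1}^n x_{n,i}\;=\;d_m\sum_{l=1}^n (u_{n,m,l}-v_{n,m,l})\qquad(n,m\ge1)
\end{equation}
is partition regular over a subgroup $G$ of $\R$ if and only if $G$ contains a subgroup isomorphic to~$H$.
\end{theorem}

This answers both questions affirmatively. For Question 4.9, take $d_m$ to be the $m$th prime. Two subgroups of $\Q$ that embed in each other are isomorphic, by Baer's classification, so a subgroup $H$ of $\Q$ is determined up to isomorphism by $\PR(H)$.

The same method converts any solvability question into a partition regularity question.

\begin{theorem}\label{thm:hom}
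For every system $\Sigma$ there is an explicit system $\Sigma^*$ such that, for every subgroup $G$ of $\R$,
\[
\Sigma^*\in\PR(G)\iff \Sigma\text{ has a solution in $G$ that is not identically zero}.
\]
In particular, for every countable group $H$ there is a system that is partition regular over $G\le\R$ if and only if $\Hom(H,G)\ne0$.
\end{theorem}

The next theorem replaces ``uncountable'' in the separation from $\Q$ by the weakest possible hypothesis.

\begin{theorem}\label{thm:rank}
There is an explicit system $\cR$ that is partition regular over a torsion-free group $G$ if and only if $G$ has infinite rank. Every $r$-colouring of $\Z^{r^2+1}\setminus\{0\}$ admits a monochromatic solution of $\cR$, but some $6$-colouring of $\Q\setminus\{0\}$ does not.
\end{theorem}

For example, $\cR$ is partition regular over $\Z[\pi]$ and over the real algebraic numbers, but not over any number field. Theorems \ref{thm:hom} and \ref{thm:rank} give the following classification.

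\begin{theorem}\label{thm:class}
Let $G$ and $H$ be non-zero subgroups of $\R$, at least one of which has finite rank. Then $\PR(H)\subseteq\PR(G)$ if and only if there is a finite chain of subgroups
\[
0=H_0\le H_1\le\dots\le H_k=H
\]
in which every quotient $H_i/H_{i-1}$ is isomorphic to a subgroup of $G$.
\end{theorem}

We do not settle the case in which both groups have infinite rank.

Our last result limits the form that an infinite version of Rado's theorem could take. Regard a system as a sequence of finitely supported integer rows. The systems then form a Polish space, namely a countable power of a countable discrete set.

\begin{corollary}\label{cor:borel}
The set of systems that are partition regular over $\N$ is $\boldsymbol\Sigma^1_1$-hard. In particular, it is not Borel.
\end{corollary}

\subsection*{The idea}

The system of \cite{BHL} forces a variable to be divisible by every power of $2$. The analogue for the squarefree group fails: an element that is divisible there by every prime lies in $\Z$, and $\Z$ can be given its own colour.

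In \eqref{eq:SH} we impose divisibility instead on the \emph{error terms} $t-ny-\sum_i x_{n,i}$. In a positive solution these cannot all vanish, by the Archimedean property. The key point (Lemma \ref{lem:key}) is that we can fix $y$ \emph{first}, and afterwards make any prescribed finite number of the errors vanish. The remaining errors can then be taken to be multiples of $qy$, for any $q$ we like.

The device of using sums of $n$ differences, with $n\to\infty$, to represent arbitrary elements of a finite-index subgroup is taken from \cite{BHL}.

\section{Large colour classes}

In this section $\Gamma$ is a non-zero countable torsion-free group. For $A\subseteq\Gamma$, we write $nA$ for the $n$-fold sumset $A+\dots+A$, with $0A=\{0\}$, and $n\cdot A$ for $\{na:a\in A\}$.

A subset of $\Gamma$ is \emph{thick} if it contains a translate of every finite subset of $\Gamma$. A set $A$ is \emph{syndetic} if $A+F=\Gamma$ for some finite $F$, and \emph{piecewise syndetic} if $A+F$ is thick for some finite $F$. An \emph{IP set} is a set $\FS(y_1,y_2,\dots)$ consisting of all sums $\sum_{i\in I}y_i$ with $I\subseteq\N$ finite and non-empty. We call a set \emph{rich} if it is piecewise syndetic and contains an IP set.

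We use three classical theorems, all of which can be found in \cite{GRS}.
\begin{itemize}
\item \emph{Hindman's theorem} (via its finite unions form). Every finitely coloured IP set contains a monochromatic IP set.
\item \emph{The Hales--Jewett theorem.} For every finite set $X$ and every $r$ there is an $L$ such that every $r$-colouring of $X^L$ has a monochromatic combinatorial line.
\item \emph{Gallai's theorem.} For every finite colouring of $\Z^k$ and every finite $Q\subseteq\Z^k$, some set $a+d\cdot Q$ with $a\in\Z^k$ and $d\in\N$ is monochromatic.
\end{itemize}

The first lemma is standard in the theory of central sets. We include a direct proof.

\begin{lemma}\label{lem:rich}
In any finite colouring of $\Gamma\setminus\{0\}$, the union $U$ of the rich colour classes is syndetic. In particular, some colour class is rich.
\end{lemma}

\begin{proof}
If $T$ is thick and $N$ is not piecewise syndetic, then $T\setminus N$ is thick. Indeed, for finite $F$ the set $\{x:x+F\subseteq T\}$ is thick and $N-F$ is not. Any $x$ in the first set but not the second satisfies $x+F\subseteq T\setminus N$.

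Let $T$ be any thick set. Remove from it $\{0\}$ and all colour classes that are not piecewise syndetic. This leaves a thick set $T'$. Choosing $y_{n+1}$ inductively so that
\[
y_{n+1}+\bigl(\{0\}\cup\FS(y_1,\dots,y_n)\bigr)\subseteq T',
\]
we find an IP set in $T'$. By Hindman's theorem $T'$ contains a monochromatic IP set. Its colour class meets $T'$, so is piecewise syndetic, and is therefore rich.

Thus $U$ meets every thick set, so $\Gamma\setminus U$ is not thick. Hence there is a finite $F$ all of whose translates meet $U$, which says that $U-F=\Gamma$.
\end{proof}

The last assertion of the next lemma is essentially known \cite{BHL,BHLScol}. For our purposes the important part is (b), which involves no subtraction.

\begin{lemma}\label{lem:structure}
Let $A\subseteq\Gamma$ be rich, and let $E$ be the subgroup generated by $A$. Then $E$ has finite index in $\Gamma$, and there are $B\subseteq E$ and $K\in\N$ such that:
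\begin{enumerate}
\item[(a)] $B$ is syndetic in $\Gamma$, and every finite subset of $B$ has a translate contained in $A$;
\item[(b)] $B+(n-1)A=E$ for all $n\ge K$;
\item[(c)] for all $n\ge K$, every finite subset of $E$ has a translate contained in $nA$, and $nA-nA=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite $F$ with $A+F$ thick, and finite sets $Q_1\subseteq Q_2\subseteq\cdots$ with union $\Gamma$. Choose $g_m$ with $Q_m\subseteq(A-g_m)+F$. After passing to a subsequence, the indicator functions of the sets $A-g_m$ converge pointwise to the indicator function of a set $B$. Then $B+F=\Gamma$, and every finite subset of $B$ lies in some $A-g_m$.

Translating $B$ and $F$ in opposite directions, we may assume that $0\in B$. For $b\in B$ the set $\{0,b\}$ has a translate in $A$, so $B\subseteq A-A\subseteq E$. This proves (a). It also shows that $E+F=\Gamma$, so $E$ has finite index, and that $E=B+F'$, where $F'=F\cap E$.

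Since $A$ contains an IP set, some element of $A$ lies in $A-A$. Hence $A-A$ generates $E$. As $A-A$ is symmetric and contains $0$, there is an $h\in\N$ such that each $f\in F'$ can be written as $a_f-a'_f$ with $a_f,a'_f\in hA$. Put $\sigma=\sum_{f\in F'}a'_f\in E$ and $k=h|F'|$. Then $F'+\sigma\subseteq kA$, so
\[
E\supseteq B+kA\supseteq B+F'+\sigma=E.
\]
Since $E+A=E$, part (b) holds with $K=k+1$.

For (c), let $n\ge K$ and let $Q\subseteq E$ be finite. For each $e\in Q$ choose $b_e\in B$ with $e\in b_e+(n-1)A$. By (a) there is a $g$ with $g+b_e\in A$ for all $e\in Q$, and then $g+Q\subseteq nA$. Taking $Q=\{0,e\}$ shows that each $e\in E$ lies in $nA-nA$.
\end{proof}

\begin{lemma}[Key lemma]\label{lem:key}
Let $A\subseteq\Gamma$ be rich and let $Y\subseteq A$ be an IP set. There is a $y\in Y$ with the following property. For all $q,M\in\N$ there are $t\in A$ and integers $\kappa_1,\kappa_2,\dots$ such that
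\[
t-ny+\kappa_nqy\in nA\quad\text{and}\quad 0\le\kappa_n\le2n\qquad\text{for all }n\ge1,
\]
and $\kappa_n=0$ for all $n\le M$.
\end{lemma}

\begin{proof}
Take $E,B,K$ from Lemma \ref{lem:structure}. Write $\Gamma=B+F$ with $F$ finite, and $Y=\FS(y_1,y_2,\dots)$. Colour each word $w\in\{0,\dots,2K\}^L$ by an $f\in F$ such that $-\sum_i w_iy_i\in B+f$. For large $L$ there is a monochromatic combinatorial line. Let $y\in Y$ be the sum of the $y_i$ over its variable coordinates. Then there is a $b$ such that
\[
b,\ b-y,\ \dots,\ b-2Ky\in B.
\]

For every $n\ge1$ there is a $b_n\in B$ with
\begin{equation}\label{eq:bn}
b-ny\in b_n+(n-1)A.
\end{equation}
For $n\ge K$ this follows from Lemma \ref{lem:structure}(b), since $b-ny\in E$. For $n<K$ take $b_n=b-(2n-1)y$, so that $b-ny=b_n+(n-1)y$.

Now let $q$ and $M$ be given. We may assume that $M\ge q$. Choose $g$ with $g+\{b,b_1,\dots,b_M\}\subseteq A$, and put $t=g+b$. By \eqref{eq:bn} we have $t-ny\in nA$ for $n\le M$, and for these $n$ we set $\kappa_n=0$. For $n>M$ write $n=n_0+aq$ with $1\le n_0\le q$, and set $\kappa_n=2a$. Then
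\[
t-ny+\kappa_nqy=(t-n_0y)+aqy\in n_0A+(aq)A=nA.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:Q} and \ref{thm:hom}}

If a system is partition regular over $G\le\R$, then it has a solution in positive elements of $G$: colour by sign, and negate the solution if necessary.

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Suppose that \eqref{eq:SH} is partition regular over $G$, and take a positive solution. Choose $n$ with $ny>t$, and let $w$ be the left side of \eqref{eq:SH} for this $n$. Then $w<0$, and $w/d_m\in G$ for all $m$. So multiplication by $w$ embeds $H$ in $G$.

For the converse it suffices to show that \eqref{eq:SH} is partition regular over $H$. Given a finite colouring of $H\setminus\{0\}$, let $A$ be a rich colour class. Take $E$ and $K$ from Lemma \ref{lem:structure} and put $N=[H:E]$, so that $N\cdot H\subseteq E$.

Take $y\in A$ from Lemma \ref{lem:key}. Since $y$ is rational, there is a $q\in\N$ with $qy\in N\cdot\Z$. Obtain $t$ and $(\kappa_n)$ from the lemma with this $q$ and with $M=K$. For each $n$ choose $x_{n,1},\dots,x_{n,n}\in A$ with sum $t-ny+\kappa_nqy$. The left side of \eqref{eq:SH} is then $-\kappa_nqy$. To choose the remaining variables in $A$ we need
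\[
-\kappa_nqy/d_m\in nA-nA\qquad(n,m\ge1).
\]
For $n\le K$ this number is $0$. For $n>K$ it lies in $N\cdot H\subseteq E=nA-nA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let the variables of $\Sigma$ be $z_1,z_2,\dots$. (If there are only finitely many, add further variables, with equations setting them to zero.) For $1\le i\le n$ and $j\ge1$, let $Z_{n,i,j}$ abbreviate the expression
\[
\sum_{l=1}^n(u_{n,i,j,l}-v_{n,i,j,l}).
\]
The system $\Sigma^*$ has variables $t$, $y$, $x_{n,i}$, $u_{n,i,j,l}$ and $v_{n,i,j,l}$. Its equations are:
\begin{enumerate}
\item[(i)] for each pair $i\le n$, all the equations of $\Sigma$ with each $z_j$ replaced by $Z_{n,i,j}$;
\item[(ii)] for each $n\ge1$, the equation $\displaystyle t-ny+\sum_{i=1}^nZ_{n,i,i}=\sum_{i=1}^nx_{n,i}$.
\end{enumerate}

Suppose that $\Sigma$ has only the zero solution in $G$. In a positive solution of $\Sigma^*$ in $G$, all the $Z_{n,i,j}$ would vanish by (i). Then (ii) would give $t>ny$ for all $n$, which is impossible. So $\Sigma^*\notin\PR(G)$.

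Now suppose that $(g_1,g_2,\dots)$ is a non-zero solution of $\Sigma$ in $G$, and let $\Gamma$ be the subgroup generated by the $g_j$. Given a finite colouring of $G\setminus\{0\}$, restrict it to $\Gamma$ and let $A$ be a rich class. Take $E$ and $K$ from Lemma \ref{lem:structure}, take $y$ from Lemma \ref{lem:key}, and put $q=[\Gamma:E]$.

Write $y=\sum_i a_ig_i$ with integers $a_i$, and choose $M\ge K$ such that $a_i=0$ for $i>M$. Obtain $t$ and $(\kappa_n)$ from Lemma \ref{lem:key} with this $q$ and $M$. We can choose the variables $u_{n,i,j,l}$ and $v_{n,i,j,l}$ in $A$ so that
\[
Z_{n,i,j}=\kappa_nqa_i\,g_j,
\]
because the right side is $0$ for $n\le M$ and lies in $E=nA-nA$ for $n>M$.

For fixed $n$ and $i$, the sequence $(Z_{n,i,j})_j$ is an integer multiple of $(g_j)_j$, so (i) holds. Also $\sum_{i=1}^nZ_{n,i,i}=\kappa_nqy$ for every $n$. Hence the left side of (ii) lies in $nA$, and we can choose the $x_{n,i}$ in $A$.

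For the last assertion of the theorem, let $\Sigma$ have variables $z_h$ $(h\in H)$ and equations $z_h+z_{h'}=z_{h+h'}$. Its solutions in $G$ are the homomorphisms $H\to G$.
\end{proof}

\section{Detecting infinite rank}

We first record an easy way of transferring partition regularity.

\begin{lemma}\label{lem:chain}
Suppose that $0=H_0\le\dots\le H_k=H$ and that each $H_i/H_{i-1}$ embeds in $G$. Then $\PR(H)\subseteq\PR(G)$. In particular, $\PR(H)\subseteq\PR(\Q)$ for every torsion-free $H$ of finite rank.
\end{lemma}

\begin{proof}
Let $\varphi_i:H_i\to G$ have kernel $H_{i-1}$. Given a finite colouring $\chi$ of $G\setminus\{0\}$, give $x\in H_i\setminus H_{i-1}$ the colour $(i,\chi(\varphi_i(x)))$. A monochromatic solution in $H$ lies in a single set $H_i\setminus H_{i-1}$, and $\varphi_i$ maps it to a monochromatic solution in $G\setminus\{0\}$.

For the last assertion, embed $H$ in $\Q^k$ and intersect it with a full flag of subspaces.
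\end{proof}

\subsection{The system}

Let $\alpha$ range over the triples $(j,n,i)$ of positive integers with $i\le n^2$. For $\alpha=(j,n,i)$, let $s_\alpha$ abbreviate the expression $\sum_{l=1}^n(p_{\alpha,l}-t)$. The system $\cR$ consists of the equations
\begin{align}
p_{\alpha,l}+p'_{\alpha,l}&=2t &&(\alpha=(j,n,i),\ 1\le l\le n),\tag{R1}\\
\sum_{l=1}^nc_{\alpha,l}+m(t-js_\alpha)&=\sum_{l=1}^{n+m}z_{\alpha,m,l} &&(\alpha=(j,n,i),\ m\ge1),\tag{R2}\\
t_j-ny+\sum_{i=1}^{n^2}s_{(j,n,i)}&=\sum_{l=1}^nx_{j,n,l} &&(j,n\ge1).\tag{R3}
\end{align}
Its variables are $t$, $y$, $t_j$, $p_{\alpha,l}$, $p'_{\alpha,l}$, $c_{\alpha,l}$, $z_{\alpha,m,l}$ and $x_{j,n,l}$. The $s_\alpha$ are not variables, so they may be zero and may have any colour.

\subsection{A colouring of the rationals}

We use a colouring in which monochromatic symmetric sets have bounded denominators. Colourings that avoid infinite monochromatic symmetric sets were studied by Banakh and Protasov \cite{BP}, and factorial-base colourings of $\Q$ appear in \cite{HLS,BHLScol}.

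\begin{lemma}\label{lem:bad}
There is a $6$-colouring of $\Q\setminus\{0\}$ with no monochromatic solution of $\cR$.
\end{lemma}

\begin{proof}
For $h\ge0$ let $L_h=\frac1{(2h)!}\cdot\Z$. The \emph{level} of $x\in\Q$ is the least $h$ with $x\in L_h$. Give colour $0$ to the numbers of level at most $1$. If $x$ has level $h\ge2$, then $(2h-4)!\,x\notin\frac12\cdot\Z$, because $2(2h-4)!$ divides $(2h-2)!$. Give such an $x$ colour $1$ or $2$ according as the fractional part of $(2h-4)!\,x$ lies in $(0,\frac12)$ or in $(\frac12,1)$.

If $p$ and $p'$ have the same colour and $p+p'\in L_e$, then $p\in L_{e+1}$. For otherwise $p$ has level $h\ge e+2$. Then $p'$ also has level $h$, and $(2h-4)!\,(p+p')\in\Z$, so the two colours differ.

Refine this colouring by sign, and suppose that there is a monochromatic solution of $\cR$. Choose $e$ with $t\in L_e$ and put $D=(2e+2)!$. By (R1), every $s_\alpha$ lies in $\frac1D\cdot\Z$. This remains true if we negate the solution, so we may now assume that all the variables are positive.

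Letting $m\to\infty$ in (R2) gives $s_{(j,n,i)}\le t/j$. Fix $j>Dt$. Then $s_{(j,n,i)}<1/D$, and hence $s_{(j,n,i)}\le0$, for all $n$ and $i$. Now (R3) gives $t_j>ny$ for every $n$, a contradiction.
\end{proof}

\subsection{Solutions in lattices of large rank}

Let $A$ be a subset of a group and let $t\in A$. Call an element $s$ \emph{$(j,n)$-admissible} for $(A,t)$ if
\begin{enumerate}
\item[(A1)] $s=\sum_{l=1}^n(p_l-t)$ for some $p_1,\dots,p_n\in A$ with $2t-p_l\in A$ for all $l$; and
\item[(A2)] there is a $c\in nA$ such that $c+m(t-js)\in(n+m)A$ for all $m\ge1$.
\end{enumerate}
These conditions say that, for $\alpha=(j,n,i)$, equations (R1) and (R2) can be solved in $A$ with $s_\alpha=s$. The element $0$ is always admissible: take $p_l=t$ and $c=nt$.

\begin{lemma}\label{lem:geometry}
Let $\Lambda$ be a free abelian group of finite rank $k\ge1$, and let $\Lambda\setminus\{0\}$ be $r$-coloured. There are a rich colour class $A$, an element $t\in A$ and a subgroup $\Lambda'\le\Lambda$ of rank at least $k-r$ with the following property. For every $y\in\Lambda'$ and $j\in\N$ we can write
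\[
qy=s_1+\dots+s_h
\]
for some $q,h\in\N$, where each $s_i$ is $(j,n)$-admissible for $(A,t)$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Identify $\Lambda$ with $\Z^k\subseteq\R^k$, with standard basis $e_1,\dots,e_k$.

\emph{Step 1: a rich class whose closed convex hull is invariant under a large subspace.}
Let $A_1,\dots,A_\rho$ be the rich classes, where $\rho\le r$. Let $C_i$ be the closed convex hull of $A_i$, and let
\[
P_i=\{v\in\R^k: C_i+\lambda v\subseteq C_i\text{ for all }\lambda\ge0\}
\]
be its recession cone. This is a closed convex cone.

The cones $P_i$ cover $\R^k$. Indeed, given $v$, Lemma \ref{lem:rich} provides points $a_m\in\bigcup_iA_i$ at bounded distance from $mv$. Infinitely many of them lie in one class $A_i$. For $x\in C_i$ and $\lambda\ge0$, the points $(1-\lambda/m)x+(\lambda/m)a_m$ lie in $C_i$ for all large $m$ in this subsequence, and they converge to $x+\lambda v$. So $v\in P_i$.

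Let $P_i^*$ be the set of linear functionals that are non-negative on $P_i$. Choose a finite subset of $P_i^*$ with the same linear span as $P_i^*$, and let $f_i$ be its sum. If $v\in P_i$ and $f_i(v)=0$, then every functional in $P_i^*$ vanishes at $v$. By the separation theorem, this implies that $-v\in P_i$.

Hence $W=\bigcap_i\ker f_i$, which has codimension at most $r$, is covered by the finitely many subspaces $P_i\cap(-P_i)$. It is therefore contained in one of them. For that index $i$ put $A=A_i$ and $C=C_i$. Then $C+W=C$.

\emph{Step 2: the choice of $t$.}
Take $E,B,K$ for $A$ from Lemma \ref{lem:structure}. Finitely many translates of $B$ cover $\Z^k$. So by Gallai's theorem $B$ contains a translate of $d\cdot\{0,\pm e_1,\dots,\pm e_k\}$ for some $d\in\N$. By Lemma \ref{lem:structure}(a), so does $A$. Thus there is a $t$ with
\[
t,\ t\pm de_1,\ \dots,\ t\pm de_k\in A.
\]
In particular $d\cdot\Lambda\subseteq E$, and $\conv A$ contains an open ball of some radius $\varepsilon>0$ about $t$. Since $C+W=C$, the open set $\{t+v:\dist(v,W)<\varepsilon\}$ lies in $C$. A convex subset of $\R^k$ has the same interior as its closure, so
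\begin{equation}\label{eq:tube}
t+v\in\conv A\qquad\text{whenever }\dist(v,W)<\varepsilon.
\end{equation}

\emph{Step 3: admissible elements.}
For $\delta>0$ let $S_\delta=\{\sigma\in\Z^k:\dist(\sigma,W)<\delta\}$. We claim that if $\sigma\in S_{\varepsilon/(jd)}$, then $s=d\sigma$ is $(j,n)$-admissible for all $n\ge\max(K,\|\sigma\|_1)$.

The element $s$ is a sum of $n$ elements of $\{0,\pm de_1,\dots,\pm de_k\}$, which gives (A1).

For (A2), put $w=t-js$. Then $w\in E$, and $w\in\conv A$ by \eqref{eq:tube}. By Carath\'eodory's theorem, $w$ is a convex combination of affinely independent points of $A$. Since all these points are integral, the coefficients are rational. Clearing denominators gives $Nw\in NA$ for some $N\in\N$.

By Lemma \ref{lem:structure}(c) there is a $c$ such that $c+m(w-t)\in nA$ for $0\le m<N$. So $c\in nA$, and adding $mt$ gives
\[
c+mw\in(n+m)A\qquad(0\le m<N).
\]
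Repeatedly adding $Nw\in NA$ extends this to all $m\ge0$. This proves the claim.

\emph{Step 4: the subgroup $\Lambda'$.}
The real spans of the sets $S_\delta$ decrease as $\delta$ decreases. So they all equal one subspace $W'$ for $\delta\le\delta_0$, say. Let $\Lambda'=\Z^k\cap W'$. Since $W'$ is spanned by integer vectors, $\Lambda'$ has rank $\dim W'$.

Every $y\in\Lambda'$ lies in the rational span of $S_{\varepsilon/(jd)}$. This set is symmetric and contains $0$, so some positive integer multiple of $y$ is a sum of its elements. Multiplying by $d$ and using Step~3 gives the required representation.

It remains to show that $\dim W'\ge k-r$. If not, choose $v_0,\dots,v_r\in\Z^k$ that are linearly independent modulo $W'$. For $T\in\N$, the $(T+1)^{r+1}$ points $\sum_ia_iv_i$ with $a_i\in\{0,\dots,T\}$ project orthogonally into a ball of radius $O(T)$ in $W^\perp$. Since $\dim W^\perp\le r$, this ball can be covered by $O(T^r)$ sets of diameter less than $\delta_0$. For large $T$, two of the points project into the same set. Their difference lies in $S_{\delta_0}\subseteq W'$, contradicting the independence of the $v_i$ modulo $W'$.
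\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Lemmas \ref{lem:chain} and \ref{lem:bad}, $\cR$ is not partition regular over any torsion-free group of finite rank. A group of infinite rank contains $\Z^k$ for every $k$. So it remains to find a monochromatic solution for a given $r$-colouring of $\Lambda_0\setminus\{0\}$, where $\Lambda_0=\Z^{r^2+1}$.

For $a=0,1,\dots,r$ in turn, apply Lemma \ref{lem:geometry} to the colouring restricted to $\Lambda_a$. This gives a class $A_a$ that is rich in $\Lambda_a$, an element $t^{(a)}\in A_a$, and a subgroup $\Lambda_{a+1}\le\Lambda_a$. Each step is legitimate, since $\Lambda_a$ has rank at least $r^2+1-ar\ge1$.

Two of the $r+1$ classes have the same colour, say $A_a$ and $A_b$ with $a<b$. Put $A=A_a$ and $t=t^{(a)}$. Since $A_b\subseteq A\cap\Lambda_{a+1}$, there is an IP set $Y\subseteq A\cap\Lambda_{a+1}$. Apply Lemma \ref{lem:key} in the group $\Lambda_a$ to obtain $y\in Y$.

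Fix $j\ge1$. Since $y\in\Lambda_{a+1}$, we can write $qy=s_1+\dots+s_h$ as in Lemma \ref{lem:geometry}. Choose $M\ge2h$ such that every $s_i$ is $(j,n)$-admissible for $(A,t)$ whenever $n>M$. Lemma \ref{lem:key}, with this $q$ and $M$, gives an element $t_j\in A$ and integers $\kappa_n$ with
\[
t_j-ny+\kappa_nqy\in nA\qquad(n\ge1).
\]

For each $n$, the element $\kappa_nqy$ is a sum of exactly $n^2$ elements that are $(j,n)$-admissible. For $n\le M$ it is zero, and we take all the summands to be zero. For $n>M$ we take $\kappa_n$ copies of each $s_i$ and pad with zeros, which is possible because $\kappa_nh\le2nh\le n^2$.

Use these summands as the values of $s_{(j,n,1)},\dots,s_{(j,n,n^2)}$. Then (R1), (R2) and (R3) can all be solved in $A$ for this $j$. Different values of $j$ share only the variables $t$ and $y$, which were fixed in advance. So $A$ contains a solution of $\cR$.
\end{proof}

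\section{Classification and complexity}

\begin{proof}[Proof of Theorem \ref{thm:class}]
If a chain exists, then $\PR(H)\subseteq\PR(G)$ by Lemma \ref{lem:chain}.

Conversely, suppose that $\PR(H)\subseteq\PR(G)$. If $H$ had infinite rank, then $G$ would have finite rank, and Theorem \ref{thm:rank} would give $\cR\in\PR(H)\setminus\PR(G)$. So $H$ has finite rank, and in particular it is countable.

Let $H'$ be any non-zero subgroup of $H$. The system that Theorem \ref{thm:hom} associates with $H'$ is partition regular over $H$, since $\Hom(H',H)\ne0$. It is therefore partition regular over $G$, so there is a non-zero homomorphism $H'\to G$. As $G$ is torsion-free, the kernel has smaller rank than $H'$. Starting from $H$ and repeatedly passing to such kernels, we reach $0$ in finitely many steps. This gives the chain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:borel}]
The set of trees on $\N$ that have an infinite branch is $\boldsymbol\Sigma^1_1$-complete \cite[Theorem 27.1]{Kechris}. For each tree $T$ we construct a system $\Sigma_T$ that has a non-zero integer solution if and only if $T$ has an infinite branch.

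Let $\tau$ range over the finite sequences $((m_1,i_1),\dots,(m_l,i_l))$ of pairs of positive integers with $i_h\le m_h$ for all $h$, including the empty sequence. Write $|\tau|=l$ and $\bar\tau=(i_1,\dots,i_l)$, and write $\tau(m,i)$ for $\tau$ with the pair $(m,i)$ appended. Let $p_l=2$ for even $l$ and $p_l=3$ for odd $l$. The system $\Sigma_T$ has variables $x_\tau$ and $z_{\tau,m}$, and equations
\[
x_\tau=0\quad(\bar\tau\notin T),\qquad\qquad
x_\tau-\sum_{i=1}^mx_{\tau(m,i)}=p_{|\tau|}^{\,m}\,z_{\tau,m}\quad(\text{all }\tau,\ m\ge1).
\]

In a non-zero integer solution, some $x_\tau$ is non-zero. Whenever $x_\tau\ne0$ we have $\bar\tau\in T$. Moreover, choosing $m$ with $p_{|\tau|}^m\nmid x_\tau$ shows that some $x_{\tau(m,i)}$ is non-zero. Iterating this produces an infinite branch of $T$.

Conversely, let $\beta=(\beta_1,\beta_2,\dots)$ be an infinite branch. Put $x_\tau=0$ unless $\bar\tau$ is an initial segment of $\beta$. We define the remaining $x_\tau$ by induction on $l=|\tau|$, in such a way that $p_l^{\beta_{l+1}}$ divides $x_\tau$. Start with $x_\emptyset=2^{\beta_1}$. Given $x_\tau$ and $m\ge\beta_{l+1}$, use the Chinese remainder theorem to choose $x_{\tau(m,\beta_{l+1})}$ congruent to $x_\tau$ modulo $p_l^m$ and divisible by $p_{l+1}^{\beta_{l+2}}$.

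Then $x_\tau-\sum_{i\le m}x_{\tau(m,i)}$ is always divisible by $p_l^m$. If $\bar\tau$ is not an initial segment of $\beta$, all its terms vanish. Otherwise, divisibility holds by construction for $m\ge\beta_{l+1}$. For $m<\beta_{l+1}$ the sum is zero and $p_l^m$ divides $x_\tau$. So the $z_{\tau,m}$ can be chosen in $\Z$, and we have a non-zero solution.

By Theorem \ref{thm:hom}, $\Sigma_T^*$ is partition regular over $\Z$, or equivalently over $\N$, if and only if $T$ has an infinite branch. To index the equations independently of $T$, include the trivial equation $0=0$ in place of $x_\tau=0$ when $\bar\tau\in T$. Each row of $\Sigma_T^*$ then depends on the membership in $T$ of at most one finite sequence. So $T\mapsto\Sigma_T^*$ is a continuous reduction.
\end{proof}

\end{document}
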